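\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of the Trigonal Thomae Derivative Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In 1870 Thomae \cite{T} evaluated the non-vanishing theta constants of a hyper-elliptic curve in terms of its branch points and a determinant of periods. Bershadsky and Radul \cite{BR} found the analogous formula for non-singular $Z_{n}$ curves, and Nakayashiki \cite{N1} proved it using the Szeg\H{o} kernel. Other cyclic and Abelian covers were then treated in \cite{EG}, \cite{Ko}, and \cite{KZ}. A second method, which identifies powers of theta quotients with rational functions on the curve, appears in the work of Eisenmann and Farkas \cite{EiF} and was carried further in \cite{EbF}, \cite{FZ}, and \cite{Z}.

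Thomae also evaluated the gradients of theta functions with non-singular odd characteristics. A modern proof of this \emph{derivative formula} can be found in \cite{E}, and Bernatska \cite{Be} extended it to higher derivatives. Enolski, Kopeliovich, and Zemel \cite{EKZ} obtained its counterpart for the trigonal curves $w^{3}=\prod_{i}(z-\lambda_{i})$ with $3q$ branch points. To describe it, split the branch points into sets $\Lambda_{0}$, $\Lambda_{1}$, and $\Lambda_{2}$, of cardinalities $(q+2,q-1,q-1)$ or $(q+1,q+1,q-2)$, and put respectively
\[\omega_{\bL}=\prod_{i\in\Lambda_{1}\cup\Lambda_{2}}(z-\lambda_{i})\frac{\dd z}{w^{2}}\qquad\text{or}\qquad\omega_{\bL}=\prod_{i\in\Lambda_{2}}(z-\lambda_{i})\frac{\dd z}{w}.\]
If $e_{\bL}$ is the characteristic of this partition and the $v_{s}$ are the normalized holomorphic differentials, then
\[\sum_{s=1}^{g}\frac{\partial\theta[e_{\bL}]}{\partial\zeta_{s}}(0)\,v_{s}=\frac{\epsilon_{\bL}}{3}\cdot\alpha\sqrt{\det C}\,\Delta_{\bL}\cdot\omega_{\bL},\qquad\epsilon_{\bL}^{36}=1.\]
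Here $\alpha\sqrt{\det C}\,\Delta_{\bL}$ is the expression that gives the theta constant when the three sets have equal size. Written in coordinates, these are the main results of \cite{EKZ}, Theorems 3.7 and 3.8 there, with one correction: the latter theorem is printed with $\frac{2}{3}$ instead of $\frac{1}{3}$. Remark \ref{factor} locates the extra factor.

The only earlier proof known to us is that of \cite{EKZ}. It uses differentials of the third kind to evaluate a theta quotient in $g$ variable points, introduces coordinates on the symmetric power near divisors with double points, and inverts the Jacobian matrix of the Abel--Jacobi map. The two kinds of partitions are then treated separately. The proof given here needs none of these steps. The two sides of the formula are differentials with $g-1$ common zeros, which forces them to be proportional, so that only one number has to be found. We read it off from a single theta quotient in one variable. The same computation covers both kinds of partitions, every position of $\infty$ in the partition, and curves that are unbranched over $\infty$. The last two extensions are only indicated in \cite{EKZ}.

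We rely on two results, both of which are also used in \cite{EKZ}: the Riemann Vanishing Theorem, and the formula for theta \emph{constants}, which defines $\alpha$. The device of evaluating a theta quotient at two branch points is taken from \cite{EiF} and \cite{FZ}. We apply it at a branch point where the quotient has a zero.

\smallskip

There are three sections. Section \ref{Grad} contains a lemma on theta gradients that holds on any Riemann surface. Section \ref{Const} introduces the trigonal curves and recalls their theta constants, and the derivative formula is established in Section \ref{Deriv}.

\section{Theta Gradients as Holomorphic Differentials \label{Grad}}

Let $X$ be a compact Riemann surface of genus $g\geq1$, with a canonical homology basis $\{a_{j},b_{j}\}_{j=1}^{g}$. We write $v=(v_{1},\ldots,v_{g})^{t}$ for the holomorphic differentials dual to the $a_{j}$, $\tau$ for their matrix of $b$-periods, and $L$ for the lattice $\mathbb{Z}^{g}\oplus\tau\mathbb{Z}^{g}$. A base point determines the Abel--Jacobi map $u$ into $\mathbb{C}^{g}/L$ and the vector $K$ of Riemann constants.

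Decompose each $e\in\mathbb{C}^{g}$ as $\tau\varepsilon_{e}+\delta_{e}$ with $\varepsilon_{e}$ and $\delta_{e}$ real. With $\mathbf{e}(x)=\exp(2\pi\imath x)$, the theta function of characteristic $e$ is
\[\theta[e](\zeta)=\sum_{n\in\mathbb{Z}^{g}}\mathbf{e}\big[\tfrac{1}{2}(n+\varepsilon_{e})^{t}\tau(n+\varepsilon_{e})+(n+\varepsilon_{e})^{t}(\zeta+\delta_{e})\big],\]
and $\theta=\theta[0]$. Directly from the series we have
\begin{align*}
\theta[e](\zeta+d)&=\mathbf{e}\big[-\tfrac{1}{2}\varepsilon_{d}^{t}\tau\varepsilon_{d}-\varepsilon_{d}^{t}(\zeta+\delta_{d}+\delta_{e})\big]\theta[e+d](\zeta)&&\text{for }d\in\mathbb{C}^{g},\\
\theta[e+d](\zeta)&=\mathbf{e}(\varepsilon_{e}^{t}\delta_{d})\,\theta[e](\zeta)&&\text{for }d\in L.
\end{align*}
In particular, $\theta[e](\zeta)$ and $\theta(e+\zeta)$ differ by a factor without zeros. It also follows that if $3(e-\tilde{e})\in L$, then $\theta[e]^{3}/\theta[\tilde{e}]^{3}$ is $L$-periodic, and
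\begin{equation}
\frac{\theta[e](\zeta+d)^{3}}{\theta[\tilde{e}](\zeta+d)^{3}}=\rho\,\frac{\theta[e+d](\zeta)^{3}}{\theta[\tilde{e}+d](\zeta)^{3}}\quad\text{with}\quad\rho^{3}=1,\qquad\text{whenever }3d\in L. \label{shift}
\end{equation}

A holomorphic differential \emph{vanishes on} a divisor $D\geq0$ if it is zero or its divisor is at least $D$. When $\deg D=g$, we call $D$ \emph{non-special} if only the zero differential vanishes on it. We use Riemann's theorem in the following form (see Chapter VI of \cite{FK}).
\begin{thm} \label{Riemann}
\begin{enumerate}
\item[(i)] For every divisor $\Xi\geq0$ of degree $g-1$ we have $\theta\big(u(\Xi)+K\big)=0$.
\item[(ii)] Let $D\geq0$ have degree $g$. If the multi-valued function $P\mapsto\theta\big(u(D)+K-u(P)\big)$ is not identically zero, then its divisor is $D$, and $D$ is non-special.
\item[(iii)] The map $u$ takes canonical divisors to $-2K$.
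\end{enumerate}
\end{thm}

We encode the gradient of $\theta[e]$ at the origin in the differential
\[H_{e}=\sum_{s=1}^{g}\frac{\partial\theta[e]}{\partial\zeta_{s}}(0)\,v_{s}.\]
The next lemma recovers $H_{e}$ from the values of $\theta[e]$ along one small arc. The proportionality in it is classical (see Chapter I of \cite{F}), and much more general expansions of theta functions along the curve are studied in \cite{NY} and \cite{N2}. Integrals between nearby points are always taken inside a small disc.
\begin{lem} \label{gradient}
Let $\Xi\geq0$ have degree $g-1$, let $e$ represent $u(\Xi)+K$, and let $\omega\neq0$ be a holomorphic differential vanishing on $\Xi$. Assume that $\Xi+Q$ is non-special and contains the point $Q$ with multiplicity $m\in\{1,2\}$. If $t$ is a local coordinate centered at $Q$, then
\[H_{e}=c\,\omega,\qquad\text{where}\qquad c=-\lim_{P\to Q}\frac{\theta[e]\big(\int_{P}^{Q}v\big)}{(t\,\omega/\dd t)(P)}.\]
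\end{lem}

\begin{proof}
Since $\theta(e)=0$, the differential $H_{e}$ is a constant multiple of $\sum_{s}\frac{\partial\theta}{\partial\zeta_{s}}(e)v_{s}$. Differentiating the identity $\theta\big(u(Q_{1}+\cdots+Q_{g-1})+K\big)=0$ with respect to each $Q_{r}$ shows that this sum vanishes on $\Xi$ when the points of $\Xi$ are distinct. Letting points coalesce, we get the same for every $\Xi$, by Hurwitz's theorem.

As $\Xi+Q$ is non-special, we have $\omega=\big(ht^{m-1}+O(t^{m})\big)\dd t$ with $h\neq0$. Hence $H_{e}-c\,\omega$ vanishes on $\Xi+Q$ for a suitable $c$, and so $H_{e}=c\,\omega$.

To find $c$, set $\zeta=\int_{Q}^{P}v=O(t)$. The Taylor series of $\theta[e]$ has no constant term, and the value of its linear term at $\zeta$ is
\[\int_{Q}^{P}H_{e}=\frac{ch}{m}t^{m}+O(t^{m+1}).\]
For $m=1$ this gives $\theta[e](-\zeta)=-cht+O(t^{2})$. For $m=2$ we have $\Xi-Q+P\geq0$, so that $\theta[e](\zeta)=0$ by part (i) of Theorem \ref{Riemann}. Subtracting this zero cancels the quadratic term of the Taylor series:
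\[\theta[e](-\zeta)=\theta[e](-\zeta)-\theta[e](\zeta)=-2\int_{Q}^{P}H_{e}+O(t^{3})=-cht^{2}+O(t^{3}).\]
In both cases, division by $t\,\omega/\dd t=ht^{m}+O(t^{m+1})$ yields the stated value of $c$.
\end{proof}

\section{Theta Constants of Non-Singular $Z_{3}$ Curves \label{Const}}

From now on $X$ is the compact Riemann surface of the equation
\[w^{3}=f(z)=\prod_{i}(z-\lambda_{i}),\qquad\deg f\in\{3q-1,3q\},\quad q\geq1,\]
where the $\lambda_{i}$ are distinct. Its genus is $g=3q-2$. The $3q$ branch points $P_{i}$ are indexed by a set $B$, which contains the symbol $\infty$ when $\deg f=3q-1$. All other indices are called \emph{finite}, and factors involving the index $\infty$ are omitted from all products. For $I\subseteq B$ we put $P_{I}=\sum_{i\in I}P_{i}$ and $f_{I}(z)=\prod_{i\in I}(z-\lambda_{i})$. If $Z$ is the polar divisor of $z$ (so that $Z=3P_{\infty}$ when $\infty\in B$), then for either degree of $f$ and every $I$ we have
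\begin{equation}
\dv f_{I}=3P_{I}-|I|Z,\qquad\dv w=P_{B}-qZ,\qquad\dv\dd z=2P_{B}-2Z. \label{divisors}
\end{equation}
The holomorphic differentials have the basis
\[\eta_{l}=\frac{z^{l-1}\dd z}{w^{2}}\quad(1\leq l\leq2q-1),\qquad\eta_{l}=\frac{z^{l-2q}\dd z}{w}\quad(2q\leq l\leq3q-2),\]
and we define the matrix $C$ by $C_{ls}=\oint_{a_{s}}\eta_{l}$. Thus $\eta_{l}=\sum_{s}C_{ls}v_{s}$.

The base point of $u$ will be a branch point, namely $P_{\infty}$ if $\infty\in B$. Equation \eqref{divisors} then gives $3u(P_{i})=u(Z)=u(P_{B})=0$. Since $\dv\eta_{1}=(2q-2)Z$, part (iii) of Theorem \ref{Riemann} gives $2K=0$.

Let $\bL=(\Lambda_{0},\Lambda_{1},\Lambda_{2})$ be any ordered partition of $B$, with empty sets allowed. Its \emph{shape} is the triple $(|\Lambda_{0}|,|\Lambda_{1}|,|\Lambda_{2}|)$. We attach to $\bL$ a divisor, a polynomial, and a characteristic:
\[D_{\bL}=P_{\Lambda_{1}}+2P_{\Lambda_{2}},\qquad F_{\bL}=f_{\Lambda_{1}}f_{\Lambda_{2}}^{2},\qquad e_{\bL}=u(D_{\bL})+K.\]
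As $6e_{\bL}=0$, the choice of a representative of $e_{\bL}$ in $\mathbb{C}^{g}$ affects $\theta[e_{\bL}]^{3}$ only by a sign. Let $\Delta(I)$ be the product of $\lambda_{i}-\lambda_{j}$ over the pairs $i<j$ in $I$, and let $\Delta(I,J)$ be the product over $i\in I$ and $j\in J$. The expression
\[\Delta_{\bL}=\prod_{r=0}^{2}\Delta(\Lambda_{r})^{1/2}\prod_{0\leq r<s\leq2}\Delta(\Lambda_{r},\Lambda_{s})^{1/6}\]
is well-defined up to a 12th root of unity. The formula for theta constants, due to \cite{BR} and \cite{N1}, is the following.
\begin{thm} \label{Thomae1}
There is a constant $\alpha\neq0$, independent of the $\lambda_{i}$, such that for every partition $\bL$ of shape $(q,q,q)$ the value $\theta[e_{\bL}](0)$ is a 36th root of unity times $\alpha\sqrt{\det C}\,\Delta_{\bL}$.
\end{thm}
For $\deg f=3q$ the result is recorded in this form in Section 2 of \cite{MT}. The case $\deg f=3q-1$ is its limit as $\lambda_{3q}\to\infty$, in which the powers $\lambda_{3q}^{\pm(5q-3)/6}$ arising from $\Delta_{\bL}$ and from $\sqrt{\det C}$ cancel. In \cite{EKZ} it is quoted with a 12th root of unity, which is more than we need, and with $\infty\in\Lambda_{2}$. The latter condition is only a normalization, because a cyclic permutation of the three sets preserves both $e_{\bL}$ and $\Delta_{\bL}$.

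It is convenient to work with cubes. We write $\doteq$ for equality up to a 12th root of unity, and for a partition of any shape we set
\[T_{\bL}=\big(\alpha\sqrt{\det C}\,\Delta_{\bL}\big)^{3}\neq0.\]
Theorem \ref{Thomae1} then says that $\theta[e_{\bL}](0)^{3}\doteq T_{\bL}$ for the shape $(q,q,q)$. The exponent of $\lambda_{k}-\lambda_{i}$ in $T_{\bL}$ is $\frac{3}{2}$ if $i$ and $k$ lie in the same set, and $\frac{1}{2}$ otherwise. Therefore, if moving a finite index $k$ from $\Lambda_{r}$ to another set $\Lambda_{s}$ turns $\bL$ into $\bM$, then
\begin{equation}
T_{\bM}\doteq T_{\bL}\,\frac{f_{\Lambda_{s}}(\lambda_{k})}{f_{\Lambda_{r}}'(\lambda_{k})}. \label{move}
\end{equation}

\section{Derivative Formulae in the Trigonal Case \label{Deriv}}

We first determine the leading coefficients of certain theta functions at all the finite branch points. In the next proposition, the case $k\in N_{0}$ is a restatement of Theorem \ref{Thomae1}. The cases $k\in N_{1}$ and $k\in N_{2}$ will give the two derivative formulae.
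\begin{prop} \label{leading}
Let $\bN=(N_{0},N_{1},N_{2})$ have shape $(q+1,q,q-1)$, so that $\deg D_{\bN}=g$. Then $D_{\bN}$ is non-special, and for every finite index $k$ we have
\[A_{k}(\bN):=\lim_{P\to P_{k}}\frac{\theta[e_{\bN}-u(P_{k})]\big(\int_{P}^{P_{k}}v\big)^{3}}{F_{\bN}\big(z(P)\big)}\doteq\frac{T_{\bN}}{f'(\lambda_{k})}.\]
\end{prop}

\begin{proof}
Assume first that $k\in N_{0}$. Moving $k$ to $N_{2}$ produces a partition of shape $(q,q,q)$, whose characteristic is $e_{\bN}+2u(P_{k})=e_{\bN}-u(P_{k})$. By Theorem \ref{Thomae1} and Equation \eqref{move},
\[A_{k}(\bN)\doteq\frac{T_{\bN}\,f_{N_{2}}(\lambda_{k})}{f_{N_{0}}'(\lambda_{k})F_{\bN}(\lambda_{k})}=\frac{T_{\bN}}{f'(\lambda_{k})}.\]
Since $|N_{0}|\geq2$, there is a finite index $j\in N_{0}$, and we have just seen that $\theta[e_{\bN}]\big(-u(P)\big)$ is non-zero at $P=P_{j}$. By part (ii) of Theorem \ref{Riemann}, this function has the divisor $D_{\bN}$, and $D_{\bN}$ is non-special. As $\dv F_{\bN}=3D_{\bN}-gZ$, the limit $A_{k}(\bN)$ exists and is non-zero for every finite $k$.

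Now let $k\notin N_{0}$. Choose any partition $\bM$ of the same shape as $\bN$ for which $M_{0}$ contains both $j$ and $k$. The previous paragraph applies to $\bM$ as well. Consider
\[G(P)=\frac{\theta[e_{\bN}]\big(-u(P)\big)^{3}}{\theta[e_{\bM}]\big(-u(P)\big)^{3}}\cdot\frac{F_{\bM}\big(z(P)\big)}{F_{\bN}\big(z(P)\big)}.\]
This function is single-valued on $X$ because $3(e_{\bN}-e_{\bM})=0$, and it has no zeros or poles. Hence it is constant. Near a finite branch point $P_{i}$ we apply Equation \eqref{shift} with $\zeta=\int_{P}^{P_{i}}v$ and $d=-u(P_{i})$, and find that $G\doteq A_{i}(\bN)/A_{i}(\bM)$. Comparing $i=k$ with $i=j$, and using the first case three times, we obtain
\[A_{k}(\bN)\doteq A_{k}(\bM)\frac{A_{j}(\bN)}{A_{j}(\bM)}\doteq\frac{T_{\bM}}{f'(\lambda_{k})}\cdot\frac{T_{\bN}}{T_{\bM}}=\frac{T_{\bN}}{f'(\lambda_{k})}.\qedhere\]
\end{proof}

We say that $\bL$ is of \emph{type 1} if its shape is $(q+2,q-1,q-1)$, and of \emph{type 2} if its shape is $(q+1,q+1,q-2)$, which requires $q\geq2$. In both cases $\deg D_{\bL}=g-1$. The corresponding differentials, with their divisors as given by Equation \eqref{divisors}, are
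\begin{align*}
\omega_{\bL}&=f_{\Lambda_{1}}f_{\Lambda_{2}}\frac{\dd z}{w^{2}},&\dv\omega_{\bL}&=3P_{\Lambda_{1}}+3P_{\Lambda_{2}}&&\text{for type 1},\\
\omega_{\bL}&=f_{\Lambda_{2}}\frac{\dd z}{w},&\dv\omega_{\bL}&=P_{B}+3P_{\Lambda_{2}}&&\text{for type 2}.
\end{align*}
Thus $\omega_{\bL}$ is holomorphic and vanishes on $D_{\bL}$. Substituting $w^{3}=f=f_{\Lambda_{0}}f_{\Lambda_{1}}f_{\Lambda_{2}}$ shows that for type $m$ we have
\begin{equation}
\Big(\frac{\omega_{\bL}}{\dd z}\Big)^{3}=\frac{F_{\bL}}{f}\cdot\frac{f_{\Lambda_{m}}}{f_{\Lambda_{m-1}}}. \label{cube}
\end{equation}
This brings us to the main result.
\begin{thm} \label{Thomae2}
For every partition $\bL$ of type 1 or 2 there is a 36th root of unity $\epsilon_{\bL}$ such that
\[\sum_{s=1}^{g}\frac{\partial\theta[e_{\bL}]}{\partial\zeta_{s}}(0)\,v_{s}=\frac{\epsilon_{\bL}\alpha}{3}\sqrt{\det C}\,\Delta_{\bL}\,\omega_{\bL}.\]
\end{thm}

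\begin{proof}
Let $m$ be the type of $\bL$, and move a finite index $k$ from $\Lambda_{m-1}$ to $\Lambda_{m}$. For either type the resulting partition $\bN$ has shape $(q+1,q,q-1)$, and
\[D_{\bN}=D_{\bL}+P_{k},\qquad F_{\bN}=(z-\lambda_{k})F_{\bL},\qquad e_{\bN}-u(P_{k})=e_{\bL}.\]
The divisor $D_{\bN}$ is non-special by Proposition \ref{leading}, and it contains $P_{k}$ with multiplicity $m$. Lemma \ref{gradient} therefore applies with $\Xi=D_{\bL}$ and $Q=P_{k}$, and gives $H_{e_{\bL}}=c\,\omega_{\bL}$.

In a coordinate $t$ with $t^{3}=z-\lambda_{k}$ we have $t\,\omega_{\bL}/\dd t=3(z-\lambda_{k})\,\omega_{\bL}/\dd z$. Equations \eqref{cube} and \eqref{move} thus yield
\[\lim_{P\to P_{k}}\frac{(t\,\omega_{\bL}/\dd t)^{3}}{F_{\bN}}=\lim_{z\to\lambda_{k}}\frac{27(z-\lambda_{k})^{2}f_{\Lambda_{m}}}{f\,f_{\Lambda_{m-1}}}=\frac{27f_{\Lambda_{m}}(\lambda_{k})}{f'(\lambda_{k})f_{\Lambda_{m-1}}'(\lambda_{k})}\doteq\frac{27}{T_{\bL}}\cdot\frac{T_{\bN}}{f'(\lambda_{k})}.\]
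By Lemma \ref{gradient}, the number $-c^{3}$ is $A_{k}(\bN)$ divided by this limit. Proposition \ref{leading} now gives $(3c)^{3}\doteq T_{\bL}$, which is the assertion.
\end{proof}

To pass to coordinates, let $\sigma_{p}(I)$ be the $p$th elementary symmetric function of $\{\lambda_{i}\}_{i\in I}$ when $\infty\notin I$. When $\infty\in I$ we put $\sigma_{p}(I)=\sigma_{p-1}(I\setminus\{\infty\})$, with $\sigma_{-1}=0$.
\begin{cor} \label{coordinates}
For $1\leq s\leq g$, a partition of type 1 satisfies
\[\frac{\partial\theta[e_{\bL}]}{\partial\zeta_{s}}(0)=\frac{\epsilon_{\bL}\alpha}{3}\sqrt{\det C}\,\Delta_{\bL}\sum_{l=1}^{2q-1}(-1)^{2q-1-l}\sigma_{2q-1-l}(\Lambda_{1}\cup\Lambda_{2})C_{ls},\]
and a partition of type 2 satisfies
\[\frac{\partial\theta[e_{\bL}]}{\partial\zeta_{s}}(0)=\frac{\epsilon_{\bL}\alpha}{3}\sqrt{\det C}\,\Delta_{\bL}\sum_{l=2q}^{3q-2}(-1)^{3q-2-l}\sigma_{3q-2-l}(\Lambda_{2})C_{ls}.\]
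In each case $\epsilon_{\bL}$ is a 36th root of unity that does not depend on $s$.
\end{cor}

\begin{proof}
We have $f_{I}(z)=\pm\sum_{p=0}^{|I|}(-1)^{p}\sigma_{p}(I)z^{|I|-p}$, with the minus sign exactly when $\infty\in I$. This expands $\omega_{\bL}$ in the basis $\eta_{l}=\sum_{s}C_{ls}v_{s}$. It remains to compare the coefficients of $v_{s}$ in Theorem \ref{Thomae2} and to absorb the sign into $\epsilon_{\bL}$.
\end{proof}

\begin{rmk} \label{factor}
The first formula of Corollary \ref{coordinates}, with $\infty\in\Lambda_{0}$, is Theorem 3.7 of \cite{EKZ}. The second one, with $\infty\in\Lambda_{1}$ or $\infty\in\Lambda_{0}$, corresponds to Theorem 3.8 and Corollary 3.9 there, where the right hand side is twice as large. Since the gradient is non-zero, the two versions cannot both hold. The difference comes from one step in the proof of that theorem. Two of the $g$ variable points lie near $P_{k}$, with coordinates $t_{1}$ and $t_{2}$ say, and the theta quotient contains the factor $t_{1}t_{2}$. This factor has to be differentiated with respect to $\beta=(t_{1}-t_{2})^{2}/2$, with $t_{1}+t_{2}$ fixed. In \cite{EKZ} it is written as the square of one coordinate, and the derivative is taken to be 1. However,
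\[t_{1}t_{2}=\tfrac{1}{4}(t_{1}+t_{2})^{2}-\tfrac{1}{2}\beta,\]
so the derivative is $-\frac{1}{2}$. After this change the argument of \cite{EKZ} also produces the constant $\frac{1}{3}$.
\end{rmk}

\end{document}
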